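\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\Z{{\mathbb Z}}\def\T{{\mathbb T}}\def\R{{\mathbb R}}
\def\a{\alpha}\def\d{\delta}\def\ep{\varepsilon}\def\th{\theta}\def\pa{\partial}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cP{\mathcal P}\def\cA{\mathcal A}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\numberwithin{equation}{section}

\begin{document}

\title[Coexistence of ac and pp spectrum for narrow peaks]{Coexistence of ac and pp spectrum for narrow peaks: the range of frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

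\begin{abstract}
Real analytic potentials close to a high peak of small width $\d$ are shown to produce both absolutely continuous and pure point spectrum for almost every frequency outside an interval of length $O(\d)$ around $0$. Subcritical and supercritical energies coexist for every irrational frequency outside this interval, and the order of its length is optimal. We also obtain peaky potentials with arbitrarily many alternating ac and pp components.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Quasiperiodic Schr\"odinger operators}
Given a continuous function $U$ on $\T=\R/\Z$, a frequency $\a$ and a phase $x$, consider on $l^2(\Z)$ the operator
$$(H_{U,\a,x}u)_n=u_{n+1}+u_{n-1}+U(x+n\a)u_n .$$
Let $\Sigma_\a$ be the union over $x$ of the spectra; these all coincide when $\a$ is irrational. The operator has \emph{disjoint ac and pp components} if there are two disjoint open intervals, both meeting its spectrum, such that its spectral measures are absolutely continuous (ac) on the first and pure point (pp) on the second.

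The eigenvalue equation is governed by the cocycle $(\a,S_{E-U})$, where $S_z=\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$. We denote its Lyapunov exponent by $LE(\a,E)$. For analytic $U$ and irrational $\a$, an energy $E\in\Sigma_\a$ is \emph{supercritical} if $LE(\a,E)>0$, and \emph{subcritical} if $(\a,S_{E-U(\cdot+iy)})$ has zero exponent for all small real $y$ \cite{A-Acta}.

Coexistence is known for suitable perturbations of the critical almost Mathieu operator \cite{A-Acta} and for the examples of \cite{Bj,Zh}. Two results are closer to the present paper.

\smallskip\noindent\emph{Peaky potentials, Bjerkl\"ov and Krikorian \cite{BK}.} Let $V\ge0$ be a smooth unimodal bump of height larger than $10$, supported in an arc of length less than $1/q$. Write $\cP^\omega(V;s,\ep)$ for the set of real analytic $U$ with $\|U-V\|_{C^s}<\ep$. Theorem A of \cite{BK} gives disjoint ac and pp components for such $U$ and for almost every $\a$ in a Diophantine subset of a small neighborhood of the rationals $p/q$. Its authors ask what happens at the golden mean, and they leave open the construction of many alternating components.

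\smallskip\noindent\emph{Exact mobility edges, Wang, Xia, You, Zheng and Zhou \cite{WXYZZ}.} The explicit example $K/(1+4\lambda\sin^2\pi x)$ of \cite{BK} is solved there for all Diophantine $\a$. The proof computes the Lyapunov exponent exactly and depends on the form of the potential.

\smallskip For general peaks we know of no result away from the neighborhoods of rationals treated in \cite{BK}.

\subsection{Main results}
A \emph{profile} is a smooth function $w:\R\to[0,1]$ which is supported in $[0,1]$ and has maximum $1$. It need not be unimodal. For $K>0$ and $0<\d<1$, define the peak of height $K$ and width $\d$ by
$$V_{K,\d}(x)=Kw(x/\d),\qquad 0\le x<1 .$$
We write $\|x\|_\T=\dist(x,\Z)$ and fix $s_0=10001$.

\begin{Main}\label{A}
For every profile $w$ there is $K_0$ with the following property. For each $K\ge K_0$ there are $C_0,\d_0>0$ such that, if $\d\le\d_0$ and $U\in\cP^\omega(V_{K,\d};s_0,e^{-1/\d})$, then:
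\begin{enumerate}
\item for every irrational $\a$ with $\|\a\|_\T\ge C_0\d$, the subcritical energies and the supercritical energies both form sets of positive Lebesgue measure;
\item for almost every $\a$ with $\|\a\|_\T\ge C_0\d$, the operator $H_{U,\a,0}$ has disjoint ac and pp components.
\end{enumerate}
For $0<K<K_0$ the same holds for those frequencies which also satisfy $\|j\a\|_\T\ge\d$ for $1\le j<j_0$, where $j_0=j_0(w,K)$.
\end{Main}

Thus, whatever the height, the admissible frequencies have measure $1-O(\d)$. Statement (1) applies to the golden mean and to Liouville numbers alike.

One would like to remove the condition $\|\a\|_\T\ge C_0\d$. This cannot be done. Call $\a_0$ \emph{exceptional} for $V$ if, for all $s$ and $\ep>0$, there are $U\in\cP^\omega(V;s,\ep)$ and a nonempty open interval $\cA\subset(\a_0-\ep,\a_0+\ep)$ such that $LE(\a,E)>0$ for all $E\in\R$ and all irrational $\a\in\cA$. These operators $H_{U,\a,x}$ have no ac spectrum \cite{LS}.

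\begin{Main}\label{B}
\begin{enumerate}
\item If $V$ is smooth and $\max V-\min V>4$, then $0$ is exceptional for $V$.
\item Let the profile $w$ be positive on $(0,1)$ and nonconstant on $[0.4,0.6]$. There is $c=c(w)>0$ such that every reduced fraction $p/q$ with $1.4\le q\d\le1.6$ and $1\le p\le cK$ is exceptional for $V_{K,\d}$.
\end{enumerate}
\end{Main}

Taking $p=1$ shows that, for high peaks, $C_0\d$ cannot be replaced by $\d/2$ in Theorem \ref{A}. Taking $q$ prime shows that $C_0$ must grow at least linearly with $K$.

The last theorem concerns the setting of \cite{BK}, in which the peak need not be narrow.

\begin{Main}\label{C}
Let $p/q$ be a reduced fraction with $q\ge2$. Let $V\ge0$ be smooth, not identically zero, and supported in an arc of length less than $1/q$. There are $\ep>0$ and disjoint intervals $I^{ac}_{q-1}<I^{pp}_{q-1}<\dots<I^{ac}_1<I^{pp}_1$ in $(-2,2)$ such that:
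\begin{enumerate}
\item for all $U\in\cP^\omega(V;s_0,\ep)$ and all irrational $\a$ with $|\a-p/q|<\ep$, each $I^{ac}_j$ contains a set of subcritical energies of positive measure;
\item there are trigonometric polynomials $U$ arbitrarily $C^\infty$-close to $V$, and open intervals $\cA$ arbitrarily close to $p/q$, such that for almost every $\a\in\cA$ the operator $H_{U,\a,0}$ has an ac component in each $I_j^{ac}$ and a pp component in each $I^{pp}_j$.
\end{enumerate}
\end{Main}

\begin{rem}
Together with the result on pp spectrum in \cite[Section 5]{BK}, statement (1) replaces the Diophantine subset in Theorem A of \cite{BK} by a full measure subset of a neighborhood of $p/q$.
\end{rem}

\begin{rem}
Two points are not settled here. We do not determine the growth of the best $C_0$ with $K$. Also, at a prescribed frequency such as the golden mean, we obtain an interval of purely ac spectrum and an interval of supercritical spectrum, but not localization in the latter. For localization at a fixed frequency and large coupling, see \cite{CSZ}.
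\end{rem}

\subsection{Dynamics of cocycles and spectral theory}
The ac spectrum is found just below an energy $2\cos\pi k\a$. At this energy the free solution $\sin\pi k(x+n\a)$ almost vanishes on the support of the peak. As a result, a suitable iterate of the cocycle is totally elliptic and slowly varying, whatever the arithmetic of $\a$. One step of renormalization, in the sense of \cite{AK}, then leads to a cocycle close to a constant, to which a theorem of Argentieri and Fayad \cite{AF} applies. The adiabatic estimate in this step is a variant of the Cheap Trick of \cite{FK,AFK,BK}.

For the pp spectrum, the width of the strip of analyticity of $U$ is not controlled, so we do not complexify the phase. The exponent is easily seen to be positive at most energies above $2$, and the problem is to show that these energies are not all in gaps. We bound the total length of the gaps by rational approximation. On Diophantine scales we follow the idea of Jitomirskaya, Krasovsky and Mavi \cite{JK,JM} that large transfer matrices improve the continuity of the spectrum in $\a$. On Liouville scales we use a spectral flow argument.

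Theorems \ref{B} and \ref{C}(2) combine the shifting of thin bands, as in \cite{A-lp}, with the convexity argument of \cite[Section 4]{BK}.

\section{Criteria for ac and pp spectrum}

\subsection{Background}
We write $A^{(n)}(x)=A(x+(n-1)\a)\cdots A(x)$, and call a cocycle \emph{bounded} if its iterates are uniformly bounded. Fibered rotation numbers of families are taken real valued and continuous in the parameter. For Schr\"odinger cocycles, the rotation number $\rho(E)$ and the integrated density of states $N(E)$ are related by $N=1-2\rho$.

The operators with frequencies $\a$ and $-\a$ are unitarily equivalent, so we may assume $0<\a<1/2$ when convenient. A \emph{denominator} of $\a$ is the denominator of one of its convergents. If $q^-<q$ are consecutive denominators, $\beta=\|q\a\|_\T$ and $\beta^-=\|q^-\a\|_\T$, then
$$q\beta^-+q^-\beta=1,\qquad \|j\a\|_\T\ge\beta^-\quad(0<j<q).$$
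Any $q$ consecutive points of an orbit are within $1/q$ of a grid of step $1/q$. Hence an arc of length $\lambda$ contains between $q\lambda-3$ and $q\lambda+3$ of them.

For a $q$-periodic operator, let $\Delta(E)$ be the trace of the monodromy matrix. The spectrum $\{|\Delta|\le2\}$ consists of $q$ bands. Each band contains one zero of $\Delta$, and these zeros are the eigenvalues for the boundary condition $u_{n+q}=iu_n$. For $E$ outside the spectrum, the \emph{index} of $E$ is the number of zeros below $E$. Its parity is given by the sign of $\Delta(E)$. By oscillation theory it is determined by the translation number of the monodromy, lifted to the universal cover of the projective line.

Put $E=2\cos\th$ and $e_n=\sin n\th/\sin\th$. If the potential has one nonzero value $v$ per period, or two nonzero values $v_1,v_2$ at distance $d$, then respectively
\begin{equation}\label{trace}
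\Delta=2\cos q\th-ve_q,\qquad \Delta=2\cos q\th-(v_1+v_2)e_q+v_1v_2e_de_{q-d}.
\end{equation}
Indeed $\Delta$ is affine in each value, and $e_n$ is the upper left entry of $S_E^{n-1}$. For $E=2\cosh\th$ one uses hyperbolic functions.

\subsection{Criteria for ac spectrum}

\begin{theo}[{\cite[Theorem 1]{AF}, with $r_0=200$}]\label{AF}
For each $\ep>0$ there is $\ep_0>0$ with the following property. For every irrational $\a$ there is $Q(\a)\subset\T$, with $\Leb(\T\setminus Q(\a))<\ep$, such that every $A\in C^\infty(\T,SL(2,\R))$ which is $\ep_0$-close to a constant rotation in $C^{10000}$, and whose rotation number lies in $Q(\a)$, is smoothly conjugate to a cocycle of rotations. In particular $(\a,A)$ is bounded.
\end{theo}

\begin{theo}\label{critac}
Let $\a$ be irrational.
\begin{enumerate}
\item The spectral measures, and hence $dN$, are ac on the set of energies at which the cocycle is bounded \cite{Si}.
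\item If $U$ is analytic, then for almost every $E$ with $LE(\a,E)=0$ the cocycle is analytically conjugate to a cocycle of rotations \cite{AFK}. Such an $E$ is subcritical.
\item If $U$ is analytic and $\a$ is Diophantine, every subcritical energy has a neighborhood on which the spectral measures of all the operators $H_{U,\a,x}$ are ac \cite{A-ac,A-Acta,A-KAM}; see also \cite{WXYZZ}.
\end{enumerate}
\end{theo}

\subsection{Criterion for pp spectrum}

\begin{theo}\label{critpp}
Let $U$ be analytic. For almost every $\a$, each $E$ with $LE(\a,E)>0$ has a neighborhood on which $H_{U,\a,0}$ has pp spectrum with exponentially decaying eigenfunctions.
\end{theo}

\begin{proof}
Let $I\times\cA$ be an open rectangle with rational vertices such that $LE(\a,E)>0$ for $E\in I$ and irrational $\a\in\cA$. The theorem of Bourgain and Goldstein \cite{BG} gives the conclusion on $I$ for almost every $\a\in\cA$. There are countably many such rectangles. By the joint continuity of $LE$ at irrational frequencies \cite{BJ}, they cover all pairs $(E,\a)$ with $\a$ irrational and $LE(\a,E)>0$.
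\end{proof}

\section{Totally elliptic iterates}

\subsection{A criterion at an arbitrary scale}
Let $0<\a<1/2$ be irrational and let $q^-,q,\beta^-,\beta$ be as above. Let $U$ be smooth and
$$A_E(x)=B(x+\a)^{-1}S_{E-U(x)}B(x),$$
where $B$ is smooth, independent of $E$, has constant positive determinant, and satisfies $B(x+1)=\pm B(x)$. Put $M_E=A_E^{(q)}$ and $M^-_E=A_E^{(q^-)}$.

\begin{theo}\label{elliptic}
For each $\Gamma\ge2$ there is $b_0(\Gamma)\in(0,1)$ with the following property. Let $\d\le1$ and $\beta\le b_0\d$. Assume that for all $x$ and all $E$ in an interval $I$ with endpoints $E_1,E_2$:
\begin{enumerate}
\item[(a)] $\d^l\|\pa^lM_E(x)\|\le\Gamma$ and $\d^l\|\pa^lM^-_E(x)\|\le\Gamma$ for $0\le l\le s_0$;
\item[(b)] the function $\chi(x)=\max_{1\le l\le s_0}\sup_{|x'-x|\le\beta}\d^l\|\pa^lM_E(x')\|$ has integral at most $\Gamma\d$ on every interval of length $\beta^-$;
\item[(c)] $|\tr M_E(x)|\le2-1/\Gamma$;
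\item[(d)] $|\tr M_{E_1}(x)-\tr M_{E_2}(x)|\ge1/\Gamma$.
\end{enumerate}
Then $(\a,S_{E-U})$ is bounded for a set of $E\in I$ of positive measure.
\end{theo}

\begin{proof}
Constants depend only on $\Gamma$. Put $b=\beta/\d$ and $a=\beta^-/\beta>1$. Use the variable $y=\pm x/\beta$, with the sign chosen so that $M$ acts over $y\mapsto y+1$. Then $M^-$ acts over $y\mapsto y-a$, and
\begin{equation}\label{comm}
M^-(y+1)M(y)=M(y-a)M^-(y).
\end{equation}
In this variable the $l$-th derivatives of $M$ and $M^-$ are $O(b^l)$. By (a) and (b) there are numbers $\chi_j\le\Gamma$ with
\begin{equation}\label{chi}
\sup_{[j,j+1]}\|\pa^lM\|\le b^l\chi_j\quad(1\le l\le s_0),\qquad\sum_{|j|\le a+5}\chi_j\le C/b .
\end{equation}

\smallskip\noindent\emph{Step 1: products of $M$.}
Let $e^{\pm i\phi}$, $0<\phi<\pi$, be the eigenvalues of $M$, and let $X\in sl(2,\R)$ be its logarithm with eigenvalues $\pm i\phi$. Let $\Theta$ be the positive symmetric matrix of determinant $1$ for which $\Theta^{-1}M\Theta$ is a rotation. These are smooth functions of $M$, and $M$ stays in a fixed compact set of elliptic matrices.

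On $[j,j+1]$ we have $\|\Theta(y+1)^{-1}M(y)\Theta(y)\|\le1+Cb(\chi_j+\chi_{j+1})$. By \eqref{chi}, all products $M(y+n)\cdots M(y)$ with arguments in $[-a-3,3]$ are therefore bounded. They are also bounded in $C^{s_0}$. Indeed, each term of Leibniz' formula contains at most $s_0$ differentiated factors, separated by bounded blocks, and \eqref{chi} bounds the sum over their positions.

\smallskip\noindent\emph{Step 2: an adiabatic solution.}
Fix a smooth $\varrho$ equal to $0$ for $y\le1/4$ and to $1$ for $y\ge3/4$. On $[-1/4,5/4]$ set
$$Z(y)=\exp\Big(\varrho(y)\log\big(M(y-1)M(0)^{-1}\big)\Big)e^{yX(0)} .$$
Then $Z(y+1)=M(y)Z(y)$ for $|y|\le1/4$, and we extend $Z$ to $\R$ by this relation. The function $Z$ is smooth and continuous in $E$. By Step 1 it is bounded in $C^{s_0}$ on $[-a-2,2]$. We claim that $Y=Z'Z^{-1}$ satisfies
\begin{equation}\label{YX}
Y=X+O(b)\quad\text{in }C^{s_0-2}([-a-2,2]).
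\end{equation}

On $[0,1]$ this is clear from the formula for $Z$. In general,
$$Y(y+1)=\Ad_{M(y)}Y(y)+f(\ad X(y))X'(y),\qquad f(z)=\frac{e^z-1}{z}.$$
The function $h(z)=(1-f(z))/(e^z-1)$ is holomorphic for $|z|<2\pi$, and this disc contains the eigenvalues $0,\pm2i\phi$ of $\ad X$. Put $Y_1=X+h(\ad X)X'$. Taylor's formula gives, in $C^{s_0-2}([j,j+1])$,
\begin{align*}
Y_1(y+1)-\Ad_{M}Y_1(y)&=X'+(1-e^{\ad X})h(\ad X)X'+O\big(b^2(\chi_j+\chi_{j+1})\big)\\
&=f(\ad X)X'+O\big(b^2(\chi_j+\chi_{j+1})\big).
\end{align*}
So $Y-Y_1$ solves the homogeneous equation up to errors whose sum is $O(b)$, and it is $O(b)$ on $[0,1]$. Step 1 now gives $Y-Y_1=O(b)$. Since $Y_1-X=O(b)$, this proves \eqref{YX}.

\smallskip\noindent\emph{Step 3: renormalization.}
By \eqref{comm}, $G(y)=Z(y-a)^{-1}M^-(y)Z(y)$ is $1$-periodic. It defines a cocycle over the irrational rotation by $-a$. Its derivative is
$$G'(y)=Z(y-a)^{-1}\big[(M^-)'(y)+M^-(y)Y(y)-Y(y-a)M^-(y)\big]Z(y).$$
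Also by \eqref{comm}, $M(y-a)=\Ad_{M^-(y)}M(y)+O(b)$, and hence $X(y-a)=\Ad_{M^-(y)}X(y)+O(b)$. With \eqref{YX} we obtain
\begin{equation}\label{Gconst}
\|G-G(0)\|_{C^{s_0-1}}\le Cb,\qquad\|G(0)\|\le C .
\end{equation}
For $j\ge0$ let $n_j=jq^-+\lfloor ja\rfloor q=j/\beta+O(q)$. Then
\begin{equation}\label{back}
A_E^{(n_j)}(0)=Z_E(\lfloor ja\rfloor-ja)\,G_E^{(j)}(0).
\end{equation}
The gaps between the $n_j$ are bounded and the base rotation is minimal. So $A_E$ is bounded whenever $G_E$ is.

\smallskip\noindent\emph{Step 4: variation of the rotation number.}
Apply both sides of \eqref{back} to a fixed vector, and follow the argument of the image as $E$ varies. The factor $Z_E$ contributes a bounded amount. Letting $j\to\infty$, we find that the rotation number of $G_E$ is
$$\rho_G(E)=\rho(E)/\beta+\text{const}.$$
Conjugating $M_E$ by $\Theta$ shows that $2\pi q\rho(E)=\pm\int_\T\phi_E\,dx+\text{const}+O(b)$. By (d), the difference $\phi_{E_1}-\phi_{E_2}$ has constant sign and modulus at least $1/(2\Gamma)$. Since $q\beta<1$, for small $b_0$ we get $|\rho_G(E_1)-\rho_G(E_2)|\ge1/(20\Gamma)$.

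Thus $\rho_G(I)$ contains an interval $\mathcal I$ of length $c=c(\Gamma)$ at distance at least $c$ from $\frac12\Z$. By monotonicity and \eqref{Gconst}, $\rho_G(E)$ lies between the rotation numbers of the two constant matrices obtained by composing $G_E(0)$ with rotations of angle $\pm Cb$. Hence, if $\rho_G(E)\in\mathcal I$ and $b_0$ is small, $G_E(0)$ is conjugate to a rotation by a matrix of bounded norm.

Apply Theorem \ref{AF} with $\ep=c/2$. For small $b_0$, the cocycle $G_E$ is bounded whenever $\rho_G(E)\in\mathcal I\cap Q(-a)$. As $\rho_G$ is an affine function of $N$, these energies have positive $dN$-measure. By Theorem \ref{critac}(1) they have positive Lebesgue measure.
\end{proof}

\subsection{Narrow peaks}

\begin{prop}\label{ac}
Given $w$ and $K>0$, there are $C_0,\d_0$ such that the following holds for $\d\le\d_0$. If $U$ is smooth, $\|U-V_{K,\d}\|_{C^{s_0}}\le\d^3$, and $\a$ is irrational with $\|\a\|_\T\ge C_0\d$, then $(\a,S_{E-U})$ is bounded for a set of $E\in(-2,2)$ of positive measure.
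\end{prop}

\begin{proof}
Write $V=V_{K,\d}$ and assume $0<\a<1/2$. We shall choose, in this order, $\tau_0$ and $\Gamma$ depending only on $w$ and $K$, then $b_0=b_0(\Gamma)$, then $C_0$, and finally $\d_0$. Implied constants depend only on $w$ and $K$.

Let $q$ be the first denominator with $\beta\le b_0\d$. Then $m=\max(1,q\d)\le1/b_0$. Put
$$k=\lfloor1/(2\a)\rfloor,\qquad\sigma=\sin\pi k\a\ge1/2,\qquad\kappa=k\d\le1/(2C_0).$$
By taking $C_0$ large we can make $m\kappa$ as small as we wish. Consider the energies
$$E=2\cos\pi k\a-t,\qquad t=\frac{\tau}{qm},\qquad\tau_0\le\tau\le2\tau_0 .$$
With $s=\sin\pi kx$, $c=\cos\pi kx$ and
$$B(x)=\begin{pmatrix}\sin\pi kx&m^{-1}\cos\pi kx\\ \sin\pi k(x-\a)&m^{-1}\cos\pi k(x-\a)\end{pmatrix},$$
a direct computation gives
$$A_E=I+\frac{U+t}{\sigma}\,\mathcal N,\qquad\mathcal N=\begin{pmatrix}-sc&-c^2/m\\ ms^2&sc\end{pmatrix}.$$

\smallskip\noindent\emph{Conditions (a) and (b).}
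Give the $l$-th derivative the weight $\d^l/l!$ and sum over $l\le s_0$; this is a submultiplicative norm on jets. On $[0,\d]$, the function $s$ has norm $O(\kappa)$, so $V\mathcal N$ has norm $O(1/m)$. At most $4m$ of the points $x_j=x+j\a$, $0\le j<q$, lie in $[0,\d]$. The term $t\mathcal N$ has norm $O(1/q)$, and its derivatives have norm $O(\kappa/q)$. The term $(U-V)\mathcal N$ has norm $O(m\d^3)\le\d/q$. Therefore the norms of the matrices $A_E(x_j)-I$ have a bounded sum, which gives (a).

The same bounds give $\chi\le C(1_\Omega+\kappa+\d)$, where $\Omega$ is a union of intervals of length $3\d$ with $\beta^-$-separated centers. An interval of length $\beta^-$ meets $\Omega$ in measure at most $15\d$. Also $\kappa\beta^-\le k\a\d\le\d$. This gives (b).

\smallskip\noindent\emph{Conditions (c) and (d).}
Replacing $U$ by $V$ changes $\tr M_E$ by $O(\d)$, so assume $U=V$. Put $f_j=(V(x_j)+t)/\sigma>0$ and $\omega_{ij}=\sin\pi k(j-i)\a$. The matrices $\mathcal N(x_j)$ have rank one, and
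$$\tr\big(\mathcal N(x_{j_n})\cdots\mathcal N(x_{j_1})\big)=\pm\,\omega_{j_1j_2}\cdots\omega_{j_nj_1}.$$
Expand the product $M_E$. The terms of order one have zero trace, and those of order two contribute $-D$, where $D=\sum_{i<j}f_if_j\omega_{ij}^2$. The terms of order $n\ge3$ are bounded by the trace of the $n$-th power of the symmetric matrix $(\sqrt{f_if_j}\,|\omega_{ij}|)$, hence by $(2D)^{n/2}$. So, for small $D$,
$$2-\tr M_E=D\big(1+O(\sqrt D)\big).$$

We have $|\omega_{ij}|\le\pi\kappa$ if $x_i,x_j\in[0,\d]$. Summing a geometric series gives $\sum_j\omega_{ij}^2=q/2+O(k\beta)=q/2+O(\kappa)$. With $\bar V=\sum_jV(x_j)$, it follows that
$$\sigma^2D=(1+O(\kappa))\,d_\tau+O(m^2\kappa^2),\qquad d_\tau=\frac{\tau\bar V}{2m}+\frac{\tau^2}{4m^2}.$$
Now $\bar V\le Cm$. If $m$ exceeds a constant depending on $w$, then $\bar V\ge m/C$, as one sees by counting the $x_j$ in an arc where $V\ge K/2$. Consequently $\tau^2/C\le d_\tau\le C\tau$ in all cases. Moreover $d_{2\tau}\ge2d_\tau$.

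Choose $\tau_0$ small, then $C_0$ large and $\d_0$ small. We obtain
$$0.9\,d_\tau\le\sigma^2(2-\tr M_E)\le1.1\,d_\tau\le1/4 .$$
This gives (c) and (d), with $\Gamma$ depending only on $w$, $K$ and $\tau_0$. Theorem \ref{elliptic} applies.
\end{proof}

\section{Supercritical spectrum}\label{sec:pp}

Define two intervals, and a positive number, by
\begin{gather*}
J=\{2\cosh\th:\ K/3\le2\sinh\th\le K/2\},\\
J'=\{2\cosh\th:\ K/4\le2\sinh\th\le2K/3\},\qquad d_0=\dist(J,\R\setminus J').
\end{gather*}
This section proves the following theorem, which does not use analyticity.

\begin{theo}\label{pp}
Given $w$ and $K>0$, there are $j_0,\d_0$ such that the following holds for $\d\le\d_0$. If $\|U-V_{K,\d}\|_{C^1}\le e^{-1/\d}$ and $\a$ is irrational with $\|j\a\|_\T\ge\d$ for $1\le j<j_0$, then
$$\Leb\{E\in J\cap\Sigma_\a:\ LE(\a,E)>0\}\ge|J|/2 .$$
For $K\ge K_0(w)$ one can take $j_0=1$.
\end{theo}

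From Section \ref{sec:large} on, constants may depend on $w$ and $K$, and $\d$ is small. We write $V=V_{K,\d}$, and $\Lambda\le C/\d$ for the Lipschitz constant of $U$. Let $\th_-$ be the least value of $\th$ on $J$, and put
$$T_0=e^{c_0/\d},\qquad c_0=\min(\th_-/20,1/2).$$
We always require $j_0K\ge40$.

\subsection{Crossing energies}

\begin{lem}\label{cross}
Let $F(n,y)$ be bounded, $q$-periodic in $n\in\Z$ and $\Lambda$-Lipschitz in $y\in\R$. Let $P_y$ and $\cH_y$ be the Schr\"odinger operators with potentials $F(n,y)$ and $F(n,y+n\omega)$, where $\omega\ne0$. Suppose that $E$ is at distance at least $d$ from the spectra of $P_{y_1}$ and $P_{y_2}$, and that its indices for these two operators differ. Then, for some $y$,
$$\dist(E,\spec\cH_y)\le\frac{C\|F\|_\infty}{d}\exp\Big(-\frac{d\min(d,1)}{32\Lambda|\omega|}\Big),$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
We may assume $y_1<y_2$ and $\omega>0$. Put $r=d/(2\Lambda)$, and let $\Pi$ be the nearest point projection of $\R$ onto $[y_1-r,y_2+r]$. Let $\cH'_y$ have potential $F(n,\Pi(y+n\omega))$. Then $\cH'_{y+q\omega}$ is the translate of $\cH'_y$ by $q$ sites.

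Suppose that $E\notin\spec\cH'_y$ for all $y$. By periodicity the resolvents are uniformly bounded. Hence they converge strongly, as $y\to\pm\infty$, to those of $P_{y_2+r}$ and $P_{y_1-r}$. So the direction of $(u_0,u_{-1})$, for the solution $u$ decaying at $+\infty$, has a continuous lift $\vartheta:\R\to\R$ with limits at $\pm\infty$. Let $\tilde A_y$ be the lifted transfer matrix over the sites $0,\dots,q-1$. The quantity
$$\tilde A_y(\vartheta(y))-\vartheta(y+q\omega)\in\pi\Z$$
is continuous in $y$, hence constant. Its limits are the translation numbers of the two monodromies. Thus $E$ has the same index for $P_{y_2+r}$ and $P_{y_1-r}$. These indices equal those for $P_{y_2}$ and $P_{y_1}$, which is a contradiction.

So $E\in\spec\cH'_y$ for some $y$. The essential spectrum of $\cH'_y$ is the union of the spectra of its two periodic ends. Therefore $E$ has a normalized eigenfunction $\psi$.

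Let $n_+$ be the first site with $y+n_+\omega\ge y_2$. Let $\cH^+$ have the potential of $\cH'_y$ for $n\ge n_+$, and that of $P_{y_2}$ elsewhere. Then $\dist(E,\spec\cH^+)\ge d/2$. With $\gamma=\min(d,1)/16$, conjugation by $e^{\gamma n}$ changes $\cH^+$ by at most $d/4$ in norm. The vector $(\cH^+-E)(\psi1_{n\ge n_+})$ has norm at most $1$ and is supported on $\{n_+-1,n_+\}$. Hence
$$\|\psi1_{n\ge n_++j}\|\le4d^{-1}e^{-\gamma j}\qquad(j\ge0).$$
On the right, the potentials of $\cH_y$ and $\cH_y'$ differ only for $n\ge n_++r/\omega-1$. The left side is treated in the same way. This bounds $\|(\cH_y-E)\psi\|$ as claimed.
\end{proof}

Here is the basic example. Suppose $qK\ge40$ and $E\in J'$. Then $\sinh q\th\ge q\sinh\th\ge5$. By \eqref{trace}, the free operator has $\Delta(E)>2$, while the operator with one value $K$ per period has
$$\Delta(E)\le2\cosh q\th-3\sinh q\th\le-3 .$$
Thus:
\begin{equation}\label{basic}
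\parbox{0.82\textwidth}{every $E\in J$ is at distance at least $d_0$ from the spectra of these two $q$-periodic operators, and its two indices differ.}
\end{equation}

\subsection{Large gaps}\label{sec:large}

\begin{lem}\label{large}
For a suitable $j_0$, equal to $1$ if $K\ge K_0(w)$,
$$\Leb\{E\in J:\ \dist(E,\Sigma_\a)<1/T_0\}\ge3|J|/4 .$$
\end{lem}

\begin{proof}
It suffices to find, for these energies, a phase and a unit vector with $\|(H_{V,\a,x}-E)\psi\|\le1/(2T_0)$. Let $q$ be the least positive integer with $\|q\a\|_\T<\d$. Then $q\ge j_0$.

Suppose first that $q\ge1/(8\d)$. Given $E\in J$, choose $x$ with $V(x)=2\sinh\th$, and take $\psi_n$ proportional to $e^{-\th|n|}$. Since $V(x+n\a)=0$ for $0<|n|<q$, the error is $O(e^{-\th/(8\d)})$.

Suppose now that $q<1/(8\d)$. Let $p$ be the integer nearest to $q\a$; it is prime to $q$. Put $b=|q\a-p|/\d<1$, and apply Lemma \ref{cross} to
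$$F(n,y)=Kw(y)1_{q\Z}(n),\qquad\omega=(\a-p/q)/\d,\qquad|\omega|=b/q .$$
Each $\cH_y$ is a nonnegative perturbation of the free operator, of rank at most $2/b$. Its min-max values are continuous and periodic in $y$. So $\mathcal B=\bigcup_y\spec\cH_y$ is a union of at most $3/b$ compact intervals. By \eqref{basic} and Lemma \ref{cross},
\begin{equation}\label{loss}
\Leb(J\setminus\mathcal B)\le\frac{CK}{d_0b}\exp\Big(-\frac{d_0\min(d_0,1)\,q}{32K\|w'\|_\infty b}\Big),
\end{equation}
with an absolute constant $C$. For fixed $K$, the right side tends to $0$ as $q\to\infty$, uniformly in $b<1$. For large $K$ we have $d_0\ge K/20$ and $|J|\ge K/10$, and the right side is bounded by a constant depending only on $w$. In both cases we can make it at most $|J|/4$.

Let $E\in J\cap\mathcal B$. It is an eigenvalue of some $\cH_y$, and the eigenfunction decays at rate $\th$ away from the sites with $\xi_n\in[0,\d]$, where $\xi_n=\d(y+n\omega)$. Put $x=\d y$, so that $x+n\a=\xi_n+np/q$. As long as $|\xi_n|\le1/(2q)$, we have $V(x+n\a)=F(n,y+n\omega)$. The sites where this fails are at distance at least $3/(8\d)$ from those with $\xi_n\in[0,\d]$. So the error is $O(e^{-3\th/(8\d)})$.
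\end{proof}

\subsection{Good energies}
Put $\eta=10^{-4}$ and $\gamma=\eta\th_-/12$, and define
$$\cG=\{E=2\cosh\th\in J:\ LE(\a,E)\ge\th-\gamma\}.$$
Let $N_0$ be the integrated density of states of the free operator. Since $V$ vanishes outside a set of sites of density $\d$, we have $|N-N_0|\le2\d$. The function $N-N_0$ is supported in $[-3,K+3]$. By the Thouless formula, $LE(\a,E)-\th$ is almost everywhere on $J$ a constant multiple of its Hilbert transform. The $L^2$ bound for this transform gives
\begin{equation}\label{good}
\Leb(J\setminus\cG)\le C\d^2 .
\end{equation}

\begin{lem}\label{window}
Let $E\in\cG$ and $T\ge T_0$. There are $k\le C\log T$ and $x_0\in\T$ such that the $k$-th iterate of $(\a',S_{E'-U})$ has norm at least $T$ at $x$, whenever $|x-x_0|$, $|\a'-\a|$ and $|E'-E|$ are at most $T^{-\eta}$.
\end{lem}

\begin{proof}
Take $k=\lceil2\th^{-1}\log T\rceil$, so that $k\ge1/(C\d)$ and $T^{-\eta}\le e^{-4\gamma k}$. Use a norm on $\R^2$, equivalent to the usual one uniformly on $J$, in which $\|S_E\|=e^\th$. Then $\|S_{E'-U(x)}\|\le e^{\th+\gamma}$ outside $[0,\d]$, and $\|S_{E'-U(x)}\|\le C_1e^\th$ everywhere.

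Let $\nu(x)$ be the number of $j\in[0,k)$ with $x+j\a\in[-\d,2\d]$, and let $A=S_{E-U}$. Then
$$\int_\T\big(\log\|A^{(k)}\|-\nu\log C_1\big)\,dx\ge k(\th-\gamma-3\d\log C_1)\ge k(\th-2\gamma).$$
Choose $x_0$ with $\|A^{(k)}(x_0)\|\ge e^{k(\th-2\gamma)}C_1^{\nu(x_0)}$.

Under the allowed changes of $x_0$, $\a$ and $E$, each of the $k$ orbit points moves by at most $kT^{-\eta}\le\d$. Replacing the factors one at a time, we see that the product changes by at most
$$C\Lambda k^2T^{-\eta}e^{k(\th+\gamma)}C_1^{\nu(x_0)}\le\tfrac12\|A^{(k)}(x_0)\| .$$
Finally, $e^{k(\th-2\gamma)}\ge T^{3/2}$.
\end{proof}

\subsection{Small gaps}

\begin{lem}\label{small}
$\Leb\{E\in\cG:\ 0<\dist(E,\Sigma_\a)<1/T_0\}\le C\d^2$.
\end{lem}

\begin{proof}
For $g=2^{-i}/T_0$, $i\ge1$, put
$$Z_g=\{E\in\cG:\ g\le\dist(E,\Sigma_\a)<2g\},\qquad R=g^{-1/500}.$$
Note that $R$ exceeds any fixed power of $\Lambda$. Let $p/q$ be the last convergent of $\a$ with $q\le R^{499}$.

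\smallskip\noindent\emph{Case 1: $q>R^{22}$, and $\a$ has a denominator $\ell\in(R,R^{20}]$.}
Here $|\a-p/q|\le R^{-521}$. Let $E\in Z_g$, $|E'-E|\le2g$ and $\{\a_1,\a_2\}=\{\a,p/q\}$. We claim that
\begin{equation}\label{lip}
E'\in\Sigma_{\a_1}\quad\Longrightarrow\quad\dist(E',\Sigma_{\a_2})\le g/2 .
\end{equation}

If $E'\in\Sigma_{\a_1}$, then for some phase $x$ there is a bounded solution of $H_{U,\a_1,x}u=E'u$ \cite{Jo}. We may assume $|u_n|\le1$ and $|u_0|\ge1/2$. Apply Lemma \ref{window} with $T=g^{-3}$, so that $T^{-\eta}=R^{-0.15}$. Any $\ell$ consecutive points of an $\a_1$-orbit are $3/R$-dense. So on each side of $0$, within distance $\ell+k$, there is a stretch of $k$ sites whose transfer matrix has norm at least $T$.

By Lemma \ref{cut}, each stretch contains a site where $(u_n,u_{n-1})=O(\sqrt{k/T})$. Truncate $u$ at these two sites and normalize. This gives a unit vector $\psi$ with
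$$\|(H_{U,\a_2,x}-E')\psi\|\le C\sqrt{k/T}+\Lambda(\ell+k)R^{-521}\le g/2,$$
which proves \eqref{lip}.

Using \eqref{lip} in both directions, we get $0<\dist(E,\Sigma_{p/q})\le3g$. The set $\Sigma_{p/q}$ is a union of at most $q$ intervals. Hence $\Leb Z_g\le6gq\le6g^{1/500}$.

\smallskip\noindent\emph{Case 2: all other $g$.}
There are now $\bar R\in\{R,R^{22}\}$ and a convergent, again denoted by $p/q$, such that
$$q\le\bar R,\qquad|\a-p/q|\le\bar R^{-20}.$$
Put $P_x=H_{U,p/q,x}$. Say that $E$ is \emph{crossing} if, at two phases, it is at distance at least $\bar R^{-5}$ from $\spec P_x$ and has different indices. For such an $E$, Lemma \ref{cross} with $F(n,y)=U(y+np/q)$ gives
$$\dist(E,\Sigma_\a)\le C\bar R^5e^{-\bar R^9/32}<g .$$
So no energy of $Z_g$ is crossing.

If $q<1/\d$, at most one site per period lies in $[0,\d]$. Also $\|q\a\|_\T<\d$, so $q\ge j_0$. By \eqref{basic} every $E\in J$ is crossing, and $Z_g$ is empty.

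Let $q\ge1/\d$ and $E\in Z_g$. For $|E'-E|\le q^{-5}$, every $P_x$ has a stretch of at most $q$ sites whose transfer matrix has norm at least $q^{12}$. If $q^{12}\ge T_0$, this follows from Lemma \ref{window}, since the orbits are $1/q$-dense. If $q^{12}<T_0$, note that at most $2q\d$ sites per period lie in $[0,\d]$. So there are $1/(3\d)$ consecutive sites where $V$ vanishes, and along them the norm reaches $e^{\th_-/(6\d)}\ge T_0$.

Let $\lambda_1(x)<\dots<\lambda_q(x)$ be the zeros of the discriminant of $P_x$. Lemma \ref{thin} now shows that
\begin{equation}\label{near}
|E'-E|\le q^{-5},\ E'\in\spec P_x\quad\Longrightarrow\quad\min_i|E-\lambda_i(x)|\le2q^{-5}.
\end{equation}
Choose phases $x_i^-$ and $x_i^+$ at which $\lambda_i$ is minimal and maximal. Let $\mathcal X_q$ be the closed $2q^{-5}$-neighborhood of the at most $2q^2$ numbers $\lambda_l(x_i^\pm)$. It does not depend on $g$, and $\Leb\mathcal X_q\le8q^{-3}$.

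Suppose $E\notin\mathcal X_q$. By Lemma \ref{holder}, $\dist(E,\Sigma_{p/q})\le2g+C\bar R^{-19/3}\le q^{-5}$. So by \eqref{near}, $E$ is within $2q^{-5}$ of the range of some $\lambda_i$. Being farther than this from the endpoints of the range, it satisfies $\lambda_i(x_i^-)<E<\lambda_i(x_i^+)$. By \eqref{near} again, $E$ is at distance at least $q^{-5}$ from the spectra of $P_{x_i^\pm}$. Its index is at least $i$ at $x_i^-$ and at most $i-1$ at $x_i^+$. So $E$ is crossing, a contradiction. Hence $Z_g\subset\mathcal X_q$.

\smallskip The total measure is thus at most $\sum_g6g^{1/500}+\sum_{q\ge1/\d}8q^{-3}\le C\d^2$.
\end{proof}

\subsection{Proof of Theorem \ref{pp}}
By Lemma \ref{large}, estimate \eqref{good} and Lemma \ref{small}, we have $\Leb(\cG\cap\Sigma_\a)\ge3|J|/4-C\d^2$. The exponent is positive on $\cG$. \qed

\section{Coexistence of ac and pp components: proof of Theorem \ref{A}}

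Take $C_0$ from Proposition \ref{ac}, take $K_0$ and $j_0$ from Theorem \ref{pp}, and let $\d_0$ be small enough for both and such that $e^{-1/\d}\le\d^3$ for $\d\le\d_0$.

Proposition \ref{ac} and Theorem \ref{critac}(2) give a set of subcritical energies of positive measure in $(-2,2)$. Theorem \ref{pp} gives a set of supercritical energies of positive measure in $J\subset(2,\infty)$. This proves (1).

Almost every $\a$ is Diophantine and satisfies the conclusion of Theorem \ref{critpp}. For such $\a$, statement (2) follows from (1) and Theorems \ref{critac}(3) and \ref{critpp}. \qed

\section{Proofs of Theorems \ref{B} and \ref{C}}

\subsection{Perturbations with positive exponent}
For a reduced fraction $p/q$, put $\mathcal S(p/q,V)=\bigcap_x\spec H_{V,p/q,x}$.

\begin{prop}\label{destroy}
Let $V$ be smooth, and let $\cK\subset\R$ be compact and disjoint from $\mathcal S(p/q,V)$. For all $s$ and $\ep>0$ there are a trigonometric polynomial $U$ with $\|U-V\|_{C^s}<\ep$ and a nonempty open interval $\cA\subset(p/q-\ep,p/q+\ep)$ such that $LE(\a,E)>0$ for all $E\in\cK$ and all irrational $\a\in\cA$.
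\end{prop}

\begin{proof}
The hypothesis says that, for each $E\in\cK$, the monodromy is hyperbolic at some phase. This is an open condition. So we may assume that $V$ is a trigonometric polynomial, and that the hypothesis holds on a compact neighborhood $\cK'$ of $\cK$.

Take $p'/Q=p/q+1/(qQ)$ with $p',Q$ integers and $Q$ large. Below, constants are independent of $Q$ and $E$. The $q$-th iterate of the rotation by $p'/Q$ is the rotation by $1/Q$. So each orbit spends a fixed proportion of a period, in consecutive steps of this iterate, near a phase where the monodromy for $p/q$ is hyperbolic. By invariance of cones and compactness of $\cK'$, there is $c>0$ such that for all $x$ and all $E\in\cK'$ the operator $H_{V,p'/Q,x}$ has a transfer matrix of norm at least $e^{5cQ}$ over at most $Q$ sites.

Let $U(x)=V(x)+t\cos2\pi Qx$, with $Q^{-s-1}\le t\le2Q^{-s-1}$. The discriminants for the frequency $p'/Q$ satisfy
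$$\Delta_U(E,x)=\Delta_V(E-t\cos2\pi Qx,x).$$
There are at most $Q^2$ differences between a zero of $\Delta_V(\cdot,1/(2Q))$ and a zero of $\Delta_V(\cdot,0)$. Choose $t$ so that $2t$ is at distance at least $Q^{-s-4}$ from all of them. Then, for each $E$, either $E-t$ is at distance at least $Q^{-s-4}/2$ from the zeros of $\Delta_V(\cdot,0)$, or the same holds for $E+t$ and $\Delta_V(\cdot,1/(2Q))$. By Lemma \ref{thin},
$$\max_x|\Delta_U(E,x)|\ge e^{cQ}\qquad(E\in\cK).$$

Fix $E\in\cK$ and put $h=\log(1/t)/(2\pi Q)$. On the strip $|\Im z|\le h$ we have $\|S_{E-U(z)}\|\le C_1$. The function $\Delta_U(E,z)$ is $1/Q$-periodic, so it equals $\sum_j a_j\zeta^j$, with $\zeta=e^{2\pi iQz}$ and $|a_j|\le2C_1^Qt^{|j|}$. On $1\le|\zeta|\le2$ it is therefore within $1$ of a Laurent polynomial of degree $n=O(Q/\log Q)$.

The integral $\int_1^2\log\big(|r-u|/(1+u)\big)\,dr$ is bounded below uniformly in $u\ge0$. Factoring the polynomial, we find $r\in[1,2]$ such that its minimum modulus on $|\zeta|=r$ is at least $C^{-n}$ times its maximum modulus on $|\zeta|=1$. Hence there is $y$ such that
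$$|y|\le\frac{\log2}{2\pi Q},\qquad|\Delta_U(E,x+iy)|\ge e^{cQ/2}\quad\text{for all }x .$$

On this line the monodromy has a continuous invariant cone field, in which it expands by at least $e^{cQ/2}/4$. This persists under small perturbations. So for $(\a,E')$ near $(p'/Q,E)$, the exponent of $(\a,S_{E'-U(\cdot+iy)})$ is at least $c/3$. The exponent is an even convex function of $y$, and it is at most $\log C_1$ at $y=h$. Therefore
$$LE(\a,E')\ge\frac c3-\frac{\log2}{\log(1/t)}\log C_1>0$$
for large $Q$. Compactness of $\cK$ provides the interval $\cA$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
By Proposition \ref{destroy}, applied to $\cK=[\min V-3,\max V+3]$, the frequency $p/q$ is exceptional as soon as $\mathcal S(p/q,V)$ is empty. For $p/q=0$ the spectra are the intervals $[V(x)-2,V(x)+2]$. This proves (1).

We turn to (2). Constants depend only on $w$, and $K\ge1/c$ is large. The orbits are grids of step $1/q\in[0.62\d,0.72\d]$. For $x/\d\in[0.4,0.6]$, exactly one site per period lies in $[0,\d]$. For $x=0.1\d$ exactly two do, at a distance $d$ in time such that $dp\equiv1\bmod q$. In each case the values of $V_{K,\d}$ at these sites lie in $[K/C,K]$.

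Suppose $E\in\mathcal S(p/q,V_{K,\d})$. Since the potential is nonnegative, $E\ge-2$. With a single nonzero value $v$, the spectrum lies in $[-2,2]\cup[v-2,v+2]$. As $x/\d$ ranges over $[0.4,0.6]$, the value $v$ varies by more than $4$. So $E=2\cos\th\in[-2,2]$.

The two formulas \eqref{trace} now give $|e_q|\le C/K$ and $|e_de_{q-d}|\le C/K^2$. The first bound excludes $E=\pm2$, where $|e_q|=q$. By the second, $|e_{d'}|\le C/K$ for some $d'\in\{d,q-d\}$. Write $pd'-lq=\pm1$ with $0\le l\le p$. Then
$$|\sin\th|\le p|\sin d'\th|+l|\sin q\th|\le\frac{Cp}{K}|\sin\th| .$$
This is impossible if $p\le cK$ and $c$ is small. \qed

\subsection{Proof of Theorem \ref{C}}
For $1\le j<q$, write $E=2\cos\th$ with $\th=\pi j/q+\tau$. By \eqref{trace}, the discriminant of $H_{V,p/q,x}$ satisfies
$$(-1)^j\Delta=2\cos q\tau-v(x)\frac{\sin q\tau}{\sin\th},$$
where $v(x)$ ranges over $[0,\max V]$. Fix a small $\tau_0>0$. Let $I_j^{ac}$ correspond to $\tau\in[\tau_0,2\tau_0]$, and $I_j^{pp}$ to $\tau\in[-2\tau_0,-\tau_0]$.

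On $I_j^{ac}$ the right side lies in $(0,2)$ and is strictly decreasing in $\tau$. If $\a$ is close to $p/q$, then $q$ is a denominator of $\a$ and $\|q\a\|_\T$ is small. So Theorem \ref{elliptic} applies with $\d=1$ and $B=I$, with the same $\Gamma$ for all $(\a,U)$ near $(p/q,V)$. Together with Theorem \ref{critac}(2), this proves (1).

On $I_j^{pp}$ the right side exceeds $2$ when $v(x)=\max V$. So $\cK=\bigcup_jI_j^{pp}$ is disjoint from $\mathcal S(p/q,V)$, and Proposition \ref{destroy} provides $U$ and $\cA$. Since $v$ takes the value $0$, the intervals $I_j^{pp}$ lie in the spectrum of some $H_{V,p/q,x}$. By Lemma \ref{holder}, their interiors meet the spectrum of $H_{U,\a,0}$ once $(\a,U)$ is close enough to $(p/q,V)$. Statement (2) follows from (1) and Theorems \ref{critac}(3) and \ref{critpp}. \qed

\appendix
\section{Locating the spectrum}

In the first two lemmas, the one-step transfer matrices have norm at most $C_1$. For a nonzero complex solution $u$ we put $r_n=\|(u_n,u_{n-1})\|$.

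\begin{lem}\label{cut}
If the transfer matrix from $n_1$ to $n_2=n_1+k$, $k\ge1$, has norm at least $T$, then
$$\min_{[n_1,n_2]}r_n\le\sqrt{2C_1k/T}\,\max_{[n_1,n_2]}r_n .$$
\end{lem}

\begin{proof}
Use the frames in $SU(2)$ whose first vector is $(u_n,u_{n-1})/r_n$. In these frames the one-step matrices are upper triangular, with diagonal entries $(r_{n+1}/r_n)^{\pm1}$. Their product has diagonal entries $(r_{n_2}/r_{n_1})^{\pm1}$. Its remaining entry is at most $C_1\sum_nr_{n_1}r_{n_2}/(r_nr_{n+1})$ in modulus. Hence $T\le2C_1k(\max r_n/\min r_n)^2$.
\end{proof}

\begin{lem}\label{thin}
Suppose that a $q$-periodic operator has, at the real energy $E$, a transfer matrix of norm at least $T$ over at most $q$ sites. Then $E$ is within $8(1+|\Delta(E)|)^2\sqrt{2C_1q/T}$ of a zero of $\Delta$.
\end{lem}

\begin{proof}
Take a solution with $u_{n+q}=\mu u_n$ and $1\le|\mu|\le1+|\Delta(E)|$. Lemma \ref{cut} gives $n,n'$ with $|n-n'|\le q$ and $r_n\le\sqrt{2C_1q/T}\,r_{n'}$. Let $\psi=(u_n,\dots,u_{n+q-1})$. By the Floquet relation, $r_{n'}\le2|\mu|\,\|\psi\|$.

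Let $\hat P$ be the Hermitian matrix on these $q$ sites with the boundary condition of multiplier $i$. The only contributions to $(\hat P-E)\psi$ are $-(1+i\mu)u_{n-1}$ at the first site and $(i-\mu)u_n$ at the last. So $\|(\hat P-E)\psi\|\le4|\mu|r_n$, and the claim follows.
\end{proof}

The last lemma is a weak form of an estimate of Avron, van Mouche and Simon \cite{AMS}.

\begin{lem}\label{holder}
If $U$ is $\Lambda$-Lipschitz, $\Lambda|\a-\a'|\le1$ and $E\in\Sigma_\a$, then
$$\dist(E,\Sigma_{\a'})\le C(\Lambda|\a-\a'|)^{1/3},$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Take a phase $x$ with a solution satisfying $|u_n|\le1$ and $|u_0|\ge1/2$. Put $\psi_n=(1-|n|/\ell)_+u_n$. Then
$$\|(H_{U,\a',x}-E)\psi\|\le\big(C\ell^{-1/2}+\Lambda\ell|\a-\a'|\big)\|\psi\| .$$
Choose $\ell=(\Lambda|\a-\a'|)^{-2/3}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} F. Argentieri, B. Fayad, \emph{Reducibility without KAM}, arXiv:2305.16977.
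\bibitem{A-ac} A. Avila, \emph{The absolutely continuous spectrum of the almost Mathieu operator}, arXiv:0810.2965.
\bibitem{A-lp} A. Avila, \emph{On the spectrum and Lyapunov exponent of limit periodic Schr\"odinger operators}, Comm. Math. Phys. 288 (2009).
\bibitem{A-Acta} A. Avila, \emph{Global theory of one-frequency Schr\"odinger operators}, Acta Math. 215 (2015).
\bibitem{A-KAM} A. Avila, \emph{KAM, Lyapunov exponents, and the Spectral Dichotomy for typical one-frequency Schr\"odinger operators}, arXiv:2307.11071.
\bibitem{AFK} A. Avila, B. Fayad, R. Krikorian, \emph{A KAM scheme for $SL(2,\R)$ cocycles with Liouvillean frequencies}, Geom. Funct. Anal. 21 (2011).
\bibitem{AK} A. Avila, R. Krikorian, \emph{Reducibility or nonuniform hyperbolicity for quasiperiodic Schr\"odinger cocycles}, Ann. of Math. 164 (2006).
\bibitem{AMS} J. Avron, P. van Mouche, B. Simon, \emph{On the measure of the spectrum for the almost Mathieu operator}, Comm. Math. Phys. 132 (1990).
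\bibitem{Bj} K. Bjerkl\"ov, \emph{Explicit examples of arbitrarily large analytic ergodic potentials with zero Lyapunov exponent}, Geom. Funct. Anal. 16 (2006).
\bibitem{BK} K. Bjerkl\"ov, R. Krikorian, \emph{Coexistence of absolutely continuous and pure point spectrum for kicked quasiperiodic potentials}, J. Spectr. Theory 11 (2021), 1215--1254; arXiv:1901.04418.
\bibitem{BG} J. Bourgain, M. Goldstein, \emph{On nonperturbative localization with quasi-periodic potential}, Ann. of Math. 152 (2000).
\bibitem{BJ} J. Bourgain, S. Jitomirskaya, \emph{Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential}, J. Stat. Phys. 108 (2002).
\bibitem{CSZ} H. Cao, Y. Shi, Z. Zhang, \emph{Anderson localization and H\"older continuity of the integrated density of states for analytic quasiperiodic Schr\"odinger operators}, arXiv:2603.07180.
\bibitem{FK} B. Fayad, R. Krikorian, \emph{Rigidity results for quasiperiodic $SL(2,\R)$-cocycles}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
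\bibitem{JK} S. Jitomirskaya, I. Krasovsky, \emph{Continuity of the measure of the spectrum for discrete quasiperiodic operators}, Math. Res. Lett. 9 (2002).
\bibitem{JM} S. Jitomirskaya, R. Mavi, \emph{Continuity of the measure of the spectrum for quasiperiodic Schr\"odinger operators with rough potentials}, Comm. Math. Phys. 325 (2014).
\bibitem{Jo} R. Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations 61 (1986).
\bibitem{LS} Y. Last, B. Simon, \emph{Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators}, Invent. Math. 135 (1999).
\bibitem{Si} B. Simon, \emph{Bounded eigenfunctions and absolutely continuous spectra for one-dimensional Schr\"odinger operators}, Proc. Amer. Math. Soc. 124 (1996).
\bibitem{WXYZZ} Y. Wang, X. Xia, J. You, Z. Zheng, Q. Zhou, \emph{Exact mobility edges for 1D quasiperiodic models}, Comm. Math. Phys. 401 (2023); arXiv:2110.00962.
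\bibitem{Zh} S. Zhang, \emph{Mixed spectral types for the one-frequency discrete quasi-periodic Schr\"odinger operator}, Proc. Amer. Math. Soc. 144 (2016).
\end{thebibliography}

\end{document}
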